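\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}

\begin{document}

\title[Non-rigidity of hypersurfaces with constant curvature functions]{On non-rigidity of hypersurfaces with constant curvature functions in warped product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two natural extensions of Alexandrov's theorem are false. First, Brendle's theorem on constant mean curvature hypersurfaces does not extend to elliptic curvature functions, even to those arbitrarily close to the mean curvature. For every $1<\beta<1+\frac1{n+2}$, the Schwarzschild manifold of dimension $n+1$ contains embedded strictly convex spheres, other than slices, on which $\sum_i\kappa_i^\beta$ is constant. Secondly, in dimensions $n\ge3$ every strictly convex geodesic sphere of a space form is a limit of analytic convex hypersurfaces which have no umbilical point and satisfy a linear relation among the higher order mean curvatures. This disproves a conjecture of Wu and Xia. We also show that such a relation is elliptic precisely when Descartes' rule of signs is exact for its polynomial, and we prove the conjecture in space forms in this case.
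\end{abstract}

\maketitle

\section{Introduction}

A basic question of differential geometry is which conditions on the principal curvatures force a closed hypersurface to be a sphere. Alexandrov \cite{A} proved that constant mean curvature is such a condition for embedded hypersurfaces of $\R^{n+1}$. His reflection argument uses little about the mean curvature except ellipticity. It gives the same conclusion for every elliptic curvature function, in the Euclidean space, the hyperbolic space and the hemisphere; see Korevaar \cite{Kor}. A second approach rests on integral formulae. It goes back to Hsiung \cite{Hs} and Reilly \cite{Re}, and was applied to higher order mean curvatures by Montiel and Ros \cite{MR} and to their quotients by Koh \cite{Koh}.

The integral approach has been carried over to warped products. After Montiel's work on star-shaped hypersurfaces \cite{Mon}, Brendle \cite{B} proved that every closed embedded hypersurface of constant mean curvature in the Schwarzschild or the Reissner--Nordstr\"om manifold is a slice. For star-shaped hypersurfaces with suitable convexity, Brendle and Eichmair \cite{BE} treated higher order mean curvatures, and Wu and Xia \cite{WX} treated their linear combinations under a sign condition on the coefficients. Further results of this kind are in \cite{KLP,RU,SWW}.

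These works leave two questions. The first is whether Brendle's theorem, like Alexandrov's, is a special case of a theorem on all elliptic curvature functions. The second is whether the sign condition is needed. In the closing remark of \cite{WX}, Wu and Xia conjectured that rigidity holds for arbitrary real coefficients. Earlier, Espinar, G\'alvez and Mira \cite[Remark 31]{EGM} had asked for which coefficients it holds. In this paper we answer the first question in the negative and disprove the conjecture.

We work in a warped product $M^{n+1}=I\times\Sp^n$, $n\ge2$, with metric
\[
\bar g=dr^2+\lambda(r)^2g_{\Sp^n}.
\]
The Reissner--Nordstr\"om manifold of mass $m$ and charge $q$, where $m>q\ge0$, is given by $\lambda'^2=1-2m\lambda^{1-n}+q^2\lambda^{2-2n}$. In isotropic coordinates it is the region $|x|^{n-1}\ge\frac12\sqrt{m^2-q^2}$ of $\R^{n+1}$ with the metric
\begin{equation}\label{RN}
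\bar g=\Big(1+m|x|^{1-n}+\frac{m^2-q^2}{4}|x|^{2-2n}\Big)^{\frac2{n-1}}|dx|^2 .
\end{equation}
Its boundary is called the horizon, and $q=0$ gives the Schwarzschild manifold. Hypersurfaces are assumed connected. We write $\kappa=(\kappa_1,\dots,\kappa_n)$ for the principal curvatures with respect to the outward normal, $H_k=\sigma_k(\kappa)/\binom nk$ for the normalized $k$-th mean curvature, and $\one=(1,\dots,1)$. A hypersurface is \emph{strictly convex} if all $\kappa_i>0$.

Our first result concerns elliptic curvature functions. Let $\Phi$ be a smooth symmetric function near $\one\in\R^n$ with $\Phi(\one)=0$ and $\p_1\Phi(\one)>0$. The number
\[
\gamma(\Phi)=\frac{\p_1^2\Phi-\p_1\p_2\Phi}{\p_1\Phi}(\one)
\]
measures the convexity of $\Phi$ in the trace-free directions. It is zero for the mean curvature.

\begin{theo}\label{thmA}
Let $(M^{n+1},\bar g)$, $n\ge2$, be given by \eqref{RN}. Assume that either
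\begin{itemize}
\item[(i)] $q=0$ and $0<\gamma(\Phi)<\frac1{n+2}$; or
\item[(ii)] $q>0$ and $\gamma(\Phi)>0$.
\end{itemize}
Then for every sufficiently large $\varrho$ there is a smooth embedded strictly convex sphere $\Sigma_\varrho\subset M$ on which $\Phi(\varrho\kappa)=0$. It is not totally umbilical and does not enclose the horizon.

If neither (i) nor (ii) holds, there is no sequence of solutions $\Sigma_\varrho$, $\varrho\to\infty$, for which $\varrho^{-1}\Sigma_\varrho$ converges smoothly to the boundary of a closed unit ball not containing the origin.
\end{theo}

\begin{coro}\label{corA}
Let $1<\beta<1+\frac1{n+2}$. For every sufficiently small $c>0$, the Schwarzschild manifold contains an embedded strictly convex sphere which is not a slice and satisfies
\[
\kappa_1^\beta+\dots+\kappa_n^\beta=c .
\]
If $q>0$, the same holds in the Reissner--Nordstr\"om manifold for every $\beta>1$, and in particular for the squared norm of the second fundamental form.
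\end{coro}

For $\beta=1$ no such sphere exists, by Brendle's theorem. Thus that theorem lies exactly on a borderline, and it cannot be proved by an argument which uses only ellipticity, as Alexandrov's reflection method does. The non-rigidity results known to us change the ambient metric \cite{B,BE2}, or concern the intrinsic scalar curvature \cite{LW}, which is not a function of $\kappa$ alone. We prove Theorem \ref{thmA} by a Lyapunov--Schmidt reduction, in the form used for the mean curvature by Ye \cite{Ye} and by Brendle and Eichmair \cite{BE2}. The new point is an exact formula for the obstruction, valid for all $n$ and all $\Phi$ (Proposition \ref{force}).

The second part of the paper deals with linear relations
\begin{equation}\label{LW}
P(\kappa):=\sum_{k=0}^na_kH_k(\kappa)=0,
\end{equation}
to which we associate the polynomial $p(t)=\sum_ka_kt^k\not\equiv0$. If $p$ has a double zero $t_0>0$, then tubes of radius $1/t_0$ around closed curves in $\R^{n+1}$ satisfy \eqref{LW}. These examples are degenerate and are not convex. The conjecture of Wu and Xia is therefore a question about hypersurfaces which satisfy the convexity and star-shapedness assumptions of \cite{WX}. It fails under all of these assumptions at once, and arbitrarily close to the slices.

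\begin{theo}\label{thmB}
For each $n\ge3$ there is $\eta>0$ with the following property. Let $\lambda$ be real analytic near $r_0$, with
\begin{equation}\label{mu}
\lambda'(r_0)>0,\qquad |\mu-1|<\eta,\quad\text{where }\mu:=(\lambda'^2-\lambda\lambda'')(r_0).
\end{equation}
Let $0\le k_0<k_1<k_2<k_3\le n$. Then the slice $\{r_0\}\times\Sp^n$ is the smooth limit of closed, real analytic, strictly convex, star-shaped hypersurfaces without umbilical points, each of which satisfies a nontrivial linear relation among $H_{k_0},H_{k_1},H_{k_2},H_{k_3}$.

Moreover, for each of these relations, every relation \eqref{LW} with sufficiently close coefficients also has such a solution.
\end{theo}

In $\R^{n+1}$, $\Hy^{n+1}$ and the open hemisphere $\Sp^{n+1}_+$ we have $\mu=1$, so the theorem applies to every geodesic sphere. It also applies to all large slices of \eqref{RN}, since there $\mu=1-(n+1)m\lambda^{1-n}+nq^2\lambda^{2-2n}$. A further consequence is that the sign condition in the theorems of \cite{WX} on the intrinsic Gauss--Bonnet curvatures $L_k$ cannot be dropped.

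\begin{coro}\label{corB}
Each of $\R^{n+1}$, $\Hy^{n+1}$ and $\Sp_+^{n+1}$ contains closed, real analytic, strictly convex hypersurfaces which are not geodesic spheres and on which
\begin{itemize}
\item[(i)] $H_3+aH_2+bH_1$ is constant, if $n\ge3$;
\item[(ii)] $L_3+aL_2+bL_1$ is constant, if $n\ge6$,
\end{itemize}
for suitable real numbers $a,b$. In $\Hy^{n+1}$ they can be taken horospherically convex, that is, with all $\kappa_i>1$.
\end{coro}

These hypersurfaces are invariant under $O(2)\times O(n-1)$, a type of symmetry used for constant mean curvature by Hsiang, Teng and Yu \cite{HTY}. They are found by shooting for a model equation which is not elliptic. Two monotone quantities keep the solutions away from the points where the resulting ordinary differential equation degenerates.

Finally we describe the part of the conjecture which the maximum principle can reach. By Descartes' rule, the number of zeros of $p$ in $(\tau,\infty)$ is at most the number of sign changes in the coefficients of $p(\tau+t)$. We call $p$ \emph{$\tau$-exact} if the number of its distinct zeros in $(\tau,\infty)$ attains this bound.

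\begin{theo}\label{thmC}
Let $n\ge2$ and $\tau\in\R$. The polynomial $p$ is $\tau$-exact if and only if, at every zero of $P$ in $(\tau,\infty)^n$, the derivatives $\p_1P,\dots,\p_nP$ are nonzero and of the same sign. In this case, every closed embedded hypersurface of $\R^{n+1}$, $\Hy^{n+1}$ or $\Sp^{n+1}_+$ which satisfies \eqref{LW} and has all $\kappa_i>\tau$ is a geodesic sphere.

If all zeros of $p$ are real and simple, the conclusion holds with no assumption on the $\kappa_i$.
\end{theo}

\begin{RK}
\
\begin{itemize}
\item[(1)] A single sign change always gives an exact polynomial. This is the situation of \cite{WX} for $\tau=0$ and of \cite{SWW} for $\tau=1$, where weaker convexity suffices. Theorem \ref{thmC} allows any number of sign changes. For related ellipticity results, see G\aa rding's theory of hyperbolic polynomials \cite{HL} and Lin's work on the branch through the largest zero \cite{Lin}.
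\item[(2)] For small $a>0$, the relation $\varrho H_1-a\varrho^2H_2=1-a$ has a polynomial with two simple real zeros, so it is rigid in the space forms. It corresponds to $\gamma=\frac{2a}{(n-1)(1-2a)}$, so by Theorem \ref{thmA} it is not rigid in the Schwarzschild manifold for large $\varrho$, even when $n=2$.
\item[(3)] Theorem \ref{thmB} needs $n\ge3$. A closed strictly convex surface in $\R^3$ has an umbilical point, so $p$ has a real zero. If this zero is simple, Theorem \ref{thmC} shows that the surface is a sphere. If it is double, one principal curvature is constant, and the same follows from \cite{ST}.
\end{itemize}
\end{RK}

Section 2 collects the tools we need. Theorem \ref{thmA} is proved in Section 3, Theorem \ref{thmB} in Section 4 and Theorem \ref{thmC} in Section 5.

\section{Preliminaries}

The function $P$ in \eqref{LW} is the \emph{polar form} of $p$: it is the only symmetric function which is affine in each variable and satisfies $P(t\one)=p(t)$. Consequently
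\begin{equation}\label{polar}
P(\tau\one+\kappa)=\sum_{j=0}^n\frac{p^{(j)}(\tau)}{j!}H_j(\kappa),\qquad
P(\zeta,t,\dots,t)=p(t)+\frac{\zeta-t}{n}\,p'(t).
\end{equation}

Next we recall some facts on the Gegenbauer polynomials $C_l$, defined by
\[
(1-2rt+r^2)^{-\frac{n-1}2}=\sum_{l\ge0}C_l(t)r^l;
\]
see \cite[\S4.7]{Sz}. If $t$ is a coordinate function on $\Sp^n$, then $C_l(t)$ is a spherical harmonic of degree $l$, and
\begin{equation}\label{G1}
\int_{\Sp^n}C_l^2=|\Sp^n|\,\frac{n-1}{2l+n-1}\binom{l+n-2}{l}.
\end{equation}
The second derivatives $C_l''$, $l\ge2$, are orthogonal on $\Sp^n$ for the weight $(1-t^2)^2$, and
\begin{gather}
\int_{\Sp^n}(1-t^2)^2(C_l'')^2=(l-1)l(l+n-1)(l+n)\int_{\Sp^n}C_l^2,\label{G2}\\
(2l+n+1)\,t\,C_{l+1}''=(l+n+1)C_l''+l\,C_{l+2}''.\label{G3}
\end{gather}

We also need a classical result of Briot--Bouquet type. We include the proof because the dependence on the equation matters below. All holomorphic functions in this paper are real at real points.

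\begin{lemm}\label{BB}
Let $G_1,G_2$ be holomorphic functions of $(s,x,z)$ near a real point $(0,x_0,z_0)$, at which $G_1=0$ and $\p_xG_1<0$. For $c$ near $z_0$, the system
\[
s\,x'=G_1(s,x,z),\qquad z'=G_2(s,x,z)
\]
has a solution with $z(0)=c$ which is holomorphic in $(s,c)$ near $(0,z_0)$. Every real solution whose limit as $s\downarrow0$ exists and is close to $(x_0,z_0)$ belongs to this family.

The same holds, on fixed neighbourhoods, for all pairs of holomorphic functions uniformly close to $(G_1,G_2)$, and the solutions depend continuously on the pair.
\end{lemm}

\begin{proof}
Let $k=-\p_xG_1(0,x_0,z_0)$ and $G=G_1+k(x-x_0)$. For solutions which are continuous at $s=0$, the system is equivalent to
\begin{align*}
x(s)&=x_0+\int_0^1t^{k-1}G\big(ts,x(ts),z(ts)\big)\,dt,\\
z(s)&=c+s\int_0^1G_2\big(ts,x(ts),z(ts)\big)\,dt .
\end{align*}
Near the given point $\p_xG$ is small and the other derivatives are bounded. Use the norm $\sup|x|+C\sup|z|$ with $C$ large. If $s_0$ and $|c-z_0|$ are small, the right hand sides define a contraction of a small ball around $(x_0,z_0)$. This is true both for bounded holomorphic functions on $\{|s|<s_0\}$ and for continuous functions on $[0,s_0]$. By Cauchy's estimates it remains true for nearby pairs. All the assertions follow.
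\end{proof}

The last tool is the outcome of the reflection method.

\begin{prop}[Alexandrov \cite{A}, Korevaar \cite{Kor}]\label{AK}
Let $F$ be a smooth symmetric function on $(\tau,\infty)^n$ with $\p_iF>0$. A closed embedded hypersurface of $\R^{n+1}$, $\Hy^{n+1}$ or $\Sp^{n+1}_+$ on which $\kappa\in(\tau,\infty)^n$ and $F(\kappa)$ is constant is a geodesic sphere.
\end{prop}

\section{Non-rigidity for elliptic curvature functions}

In this section we prove Theorem \ref{thmA}. Write $\gamma=\gamma(\Phi)$ and normalize $\p_1\Phi(\one)=1/n$. By symmetry, the Taylor expansion of $\Phi$ has the form
\begin{equation}\label{Taylor}
\Phi(\kappa)=H_1-1+\frac{\gamma}{2n}\sum_i(\kappa_i-H_1)^2+O\big((H_1-1)^2\big)+O\big(|\kappa-\one|^3\big).
\end{equation}
By Glaeser's theorem \cite{Gl}, $\Phi$ is a smooth function of $\sigma_1,\dots,\sigma_n$, and hence of the shape operator.

We pass to the metric $\varrho^{-2}\bar g$, for which the equation reads $\Phi(\kappa)=0$. Use the coordinates $y=\varrho^{-1}x+\xi$, where $d:=|\xi|>1$, and put
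\[
\psi=|y-\xi|^{1-n},\qquad \delta=\frac{m\varrho^{1-n}}{n-1},\qquad \vartheta=\frac qm .
\]
By \eqref{RN} the metric is $e^{2\phi}|dy|^2$, where $\phi$ is smooth in $(y,\xi,\delta)$ near the closed unit ball $B$ and
\begin{equation}\label{phi}
\phi=\delta\psi-\frac{n-1}4(1+\vartheta^2)\delta^2\psi^2+O(\delta^3).
\end{equation}
For $\omega\in\Sp^n$ set $t=\langle\omega,\xi\rangle/d$. Then
\[
\psi(r\omega)=\sum_{l\ge0}r^l\psi_l,\qquad \psi_l:=d^{1-n-l}C_l(t),\qquad N_l:=\int_{\Sp^n}\psi_l^2 .
\]

Consider the graph $\{(1+v(\omega))\omega\}$ of a function $v\in C^{2,1/2}(\Sp^n)$ which is orthogonal to the first spherical harmonics. Its principal curvatures are $e^{-\phi}(\kappa_i^0+\p_\nu\phi)$, where $\kappa_i^0$ and $\nu$ are the Euclidean principal curvatures and normal. Therefore the linearization of $\Phi(\kappa)$ at $(v,\delta)=(0,0)$ is
\begin{equation}\label{lin}
-\frac1n(\Delta+n)v+\delta(\p_r\psi-\psi),\qquad \p_r\psi-\psi=\sum_l(l-1)\psi_l .
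\end{equation}

Let $d$ range over a compact subset of $(1,\infty)$. By the implicit function theorem, for small $\delta$ there is a unique small $v$ for which $\Phi(\kappa)$ is a first spherical harmonic. It depends smoothly on $(\delta,\xi)$. By uniqueness it is invariant under the orthogonal maps fixing $\xi$. Hence
\[
\Phi(\kappa)=\Lambda(\delta,d)\,t
\]
for a smooth function $\Lambda$, and we look for zeros of $\Lambda$.

\begin{prop}\label{force}
We have $\Lambda(\delta,d)=\delta^2\Lambda_2(d)+O(\delta^3)$, where
\begin{equation}\label{L2}
\Lambda_2(d)\int_{\Sp^n}t^2=\frac{n-1}{d}\sum_{l\ge1}\frac{l(l+n-1)}{2l+n+1}\left[(l-1)\Big(\gamma-\frac1{l+n}\Big)-\vartheta^2\right]N_l .
\end{equation}
\end{prop}

\begin{proof}
Write $v=\delta v_1+\delta^2v_2+O(\delta^3)$. The function $\p_r\psi-\psi$ has no component of degree one, and $(\Delta+n)\psi_l=-(l-1)(l+n)\psi_l$. So \eqref{lin} gives $\Lambda=O(\delta^2)$ and
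\begin{equation}\label{v1}
v_1=-n\sum_{l\ne1}\frac{\psi_l}{l+n}.
\end{equation}
In particular $v_1$ does not depend on $\Phi$, and
\[
H_1-1=\delta^2\Big(-\frac1n(\Delta+n)v_2+h\Big)+O(\delta^3)
\]
with a function $h$ which does not depend on $\Phi$ either. The trace-free part of the shape operator is $-\delta\mathring\nabla^2v_1+O(\delta^2)$, where $\mathring\nabla^2$ is the trace-free Hessian on $\Sp^n$. Multiplying \eqref{Taylor} by $t$ and integrating, we obtain
\begin{equation}\label{split}
\Lambda_2\int t^2=\Lambda^H_2\int t^2+\frac\gamma{2n}\int t\,|\mathring\nabla^2v_1|^2 .
\end{equation}
Here the superscript $H$ refers to the special case $\Phi=H_1-1$.

We begin with the last term. Since $v_1$ is a function of $t$, we have $\nabla^2v_1=v_1''\,dt^2-tv_1'\,g_{\Sp^n}$, and so $|\mathring\nabla^2v_1|^2=\frac{n-1}n(1-t^2)^2(v_1'')^2$. By \eqref{G3} only consecutive terms of \eqref{v1} interact. Using \eqref{G2} we get
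\begin{equation}\label{moment}
\begin{split}
\int t\,|\mathring\nabla^2v_1|^2&=2n(n-1)\sum_{l\ge2}\frac{\int t(1-t^2)^2\psi_l''\psi_{l+1}''}{(l+n)(l+n+1)}\\
&=\frac{2n(n-1)}d\sum_{l\ge2}\frac{(l-1)l(l+n-1)}{2l+n+1}N_l .
\end{split}
\end{equation}

To find $\Lambda_2^H$, consider the functional $\mathcal E=\text{area}-n\cdot\text{volume}$ of the metric $e^{2\phi}|dy|^2$, whose gradient is $n(H_1-1)$. Let $E(\delta,d)$ be its value on the graph constructed for $\Phi=H_1-1$. Increasing $d$ amounts to moving this graph in a fixed metric, with normal speed $-t+O(\delta)$. Hence
\begin{equation}\label{dE}
\p_dE=-n\Lambda^H\Big(\int t^2+O(\delta)\Big).
\end{equation}

Let $E_2$ be the coefficient of $\delta^2$ in $E$. The unit sphere is critical for $\delta=0$, and $v_1$ solves the linearized equation. Thus $E_2=\frac12\p_\delta^2\mathcal E+\frac12\p_\delta\p_v\mathcal E\cdot v_1$, with the derivatives taken at $(v,\delta)=(0,0)$. For $v=0$ we have $\mathcal E=\int_{\Sp^n}e^{n\phi}-n\int_Be^{(n+1)\phi}$. Also $\int_B\psi^2=\sum_lN_l/(2l+n+1)$. From \eqref{phi}, \eqref{lin} and \eqref{v1} we infer
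\begin{align*}
\tfrac12\p_\delta^2\mathcal E&=\frac n2\sum_l\frac{(n+1)(l-1)-(n-1)l\,\vartheta^2}{2l+n+1}N_l,\\
\tfrac12\p_\delta\p_v\mathcal E\cdot v_1&=\frac n2\int(\p_r\psi-\psi)v_1=-\frac{n^2}2\sum_l\frac{l-1}{l+n}N_l .
\end{align*}
Their sum is
\begin{equation}\label{E2}
E_2=-\frac{n(n-1)}2\sum_{l\ge1}\frac l{2l+n+1}\Big(\frac{l-1}{l+n}+\vartheta^2\Big)N_l .
\end{equation}
(For $n=2$ and $\vartheta=0$ this is the reduced area computed in \cite{BE2}, up to normalization.) Since $\p_dN_l=-2(l+n-1)N_l/d$, formulae \eqref{dE} and \eqref{E2} give
\[
\Lambda_2^H\int t^2=-\frac{n-1}d\sum_{l\ge1}\frac{l(l+n-1)}{2l+n+1}\Big(\frac{l-1}{l+n}+\vartheta^2\Big)N_l .
\]
Inserting this and \eqref{moment} into \eqref{split} yields \eqref{L2}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thmA}:}
Assume (i) or (ii). As $d\to\infty$, the first nonzero term of \eqref{L2} dominates. In case (i) its bracket is $\gamma-\frac1{n+2}$, and in case (ii) it is $-\vartheta^2$. So $\Lambda_2(d)<0$ for large $d$.

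On the other hand, since $\gamma>0$, the bracket is at least $\gamma l/2$ for large $l$. By \eqref{G1} we have $\sum_ll^2\int C_l^2=\infty$. Hence $\Lambda_2(d)\to+\infty$ as $d\downarrow1$.

Fix $d_1<d_2$ with $\Lambda_2(d_1)>0>\Lambda_2(d_2)$. For every small $\delta>0$, the function $\Lambda(\delta,\cdot)$ has a zero in $(d_1,d_2)$. The corresponding graph solves $\Phi(\kappa)=0$, and it is smooth by elliptic regularity. It is $C^2$-close to the unit sphere, so it is embedded and strictly convex. It does not enclose the horizon, which shrinks to the point $\xi\notin B$. It is not totally umbilical because $\mathring\nabla^2v_1\not\equiv0$.

If neither (i) nor (ii) holds, then the brackets in \eqref{L2} are all nonpositive or all nonnegative, and they do not all vanish. So $\Lambda_2$ has no zero. Suppose that $\varrho^{-1}\Sigma_\varrho$ converges as in the statement. After a small adjustment of the centre, it is the graph of a small function orthogonal to the first spherical harmonics. By uniqueness it is then one of the graphs constructed above, with $\Lambda(\delta,d)=0$ and $d$ in a compact subset of $(1,\infty)$. This is impossible for small $\delta$.
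\qed

\medskip
\noindent\textit{Proof of Corollary \ref{corA}:}
Apply Theorem \ref{thmA} to $\Phi=\sum_i\kappa_i^\beta-n$, for which $\gamma=\beta-1$, and put $c=n\varrho^{-\beta}$.
\qed

\section{Non-rigidity for linear combinations of $H_k$ and $L_k$}

Let $n\ge3$ and put $b=n-2$. Consider a function $f(s)$ of $s=\omega_1^2+\omega_2^2\in[0,1]$ on $\Sp^n$. The eigenvalues of $\nabla^2f+f\,g_{\Sp^n}$ are
\[
y=f+2(1-2s)f'+4s(1-s)f'',\qquad x=f+2(1-s)f',\qquad -z=f-2sf'.
\]
The first belongs to the direction $\nabla s$, and the last has multiplicity $b$. They satisfy
\begin{equation}\label{S}
2s\,x'=y-x,\qquad 2(1-s)z'=y+z .
\end{equation}
Conversely, any solution of \eqref{S} arises in this way from $f=sx-(1-s)z$, and then $f'=(x+z)/2$.

Our model is the equation
\begin{equation}\label{model}
(\sigma_3+\sigma_1)(y,x,-z,\dots,-z)=K,
\end{equation}
where $K$ is a large constant. Set
\[
B=1+\tbinom b2z^2,\qquad E=K+bz+\tbinom b3z^3,\qquad D=bzx-B .
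\]
Then \eqref{model} reads $Dy=Bx-E$, so that $y=Y_K(x,z):=(Bx-E)/D$ wherever $D\ne0$. We will show that the model has a solution which survives every small change of the equation.

\begin{prop}\label{key}
For $K$ large, the system \eqref{S} with $y=Y_K$ has an analytic solution on $[0,1]$ along which $D>0$ and $x+z>0$. Let $\mathcal N\subset\mathbb C^3$ be a bounded neighbourhood of its graph, with $D\neq0$ on $\overline{\mathcal N}$. If $Y(s,x,z)$ is holomorphic on $\mathcal N$ and $\sup_{\mathcal N}|Y-Y_K|$ is small enough, then \eqref{S} with $y=Y$ also has an analytic solution on $[0,1]$ with $x+z>0$. Its derivatives of all orders are bounded independently of $Y$.
\end{prop}

To prepare the proof, we introduce for $y=Y_K$ the polynomials
\begin{align*}
Q&:=D(x-y)=bzx^2-2Bx+E,\\
R&:=D(y+z)=\Big(1+\tbinom{b+1}2z^2\Big)x-K-(b+1)z-\tbinom{b+1}3z^3 .
\end{align*}
The system becomes
\begin{equation}\label{S2}
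x'=-\frac Q{2sD},\qquad z'=\frac R{2(1-s)D}.
\end{equation}
Direct computation gives
\begin{equation}\label{ids}
Q+R=D(x+z),\qquad Q_x=2D,\qquad R_z=(b+1)D,\qquad R_x>0,
\end{equation}
and $Q_z=b\big(x^2-2(b-1)zx+1+\binom{b-1}2z^2\big)$. In particular $Q_z>0$ when $z>0$ and $x>2(b-1)z$. From \eqref{S2} and \eqref{ids} we obtain the two identities on which the argument rests:
\begin{equation}\label{mono}
(sQ)'=s\,Q_z\,z',\qquad \big((1-s)^{\frac{b+1}2}R\big)'=(1-s)^{\frac{b+1}2}R_x\,x' .
\end{equation}
We will also use three consequences of \eqref{S}:
\begin{equation}\label{three}
(\sqrt s\,x)'=\frac y{2\sqrt s},\qquad \big(\sqrt{1-s}\,z\big)'=\frac y{2\sqrt{1-s}},\qquad \big((1-s)z^2\big)'=zy .
\end{equation}

We shoot backwards from $s=1$. For $\zeta>0$, let $x_1(\zeta)$ be the solution of $R(x_1,\zeta)=0$. Given a compact interval $J\subset(0,\infty)$, take $K$ so large that $x_1(\zeta)>2(b-1)\zeta$ and $D(x_1(\zeta),\zeta)>0$ for all $\zeta\in J$. Since $R_z=(b+1)D$, Lemma \ref{BB} applies in the variable $1-s$, with the roles of $x$ and $z$ exchanged. It gives a solution with $(x,z)(1)=(x_1(\zeta),\zeta)$ which is analytic in $(s,\zeta)$. At $s=1$ we have $Q=D(x+z)>0$. Let $(s_*,1]\subset(0,1]$ be the largest interval on which this solution exists with $D>0$ and $Q>0$.

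\begin{lemm}\label{types}
On $(s_*,1)$ we have $x'<0<z'$, $z>0$ and $\sqrt s\,x\le x_1(\zeta)+\zeta$. Each $\zeta\in J$ is of exactly one of the following types:
\begin{itemize}
\item[(a)] $s_*>0$, and the solution extends beyond $s_*$ with $D(s_*)>0$ and $Q(s_*)=0$;
\item[(b)] $s_*=0$ and $x$ is unbounded;
\item[(c)] $s_*=0$ and the solution is analytic on $[0,1]$, with $Q=0$ and $D,R,Q_z>0$ at $s=0$.
\end{itemize}
Types (a) and (b) form open subsets of $J$.
\end{lemm}

\begin{proof}
Since $Q>0$, we have $x'<0$. By \eqref{mono}, $(1-s)^{(b+1)/2}R$ increases from $0$ as $s$ decreases from $1$. Hence $R>0$ and $z'>0$, and $R$ is bounded below by a positive constant near $s_*$. From $D>0$ and $x\ge x_1>0$ we get $0<z\le\zeta$, and therefore $Q_z>0$. As $y>-z\ge-\zeta$, the bound on $\sqrt s\,x$ follows from \eqref{three}. Note also that $D\ge R/(x+z)$ by \eqref{ids}.

Suppose that $s_*>0$. Then $(x,z)$ is monotone and bounded, so it converges at $s_*$, and $D>0$ at the limit. The solution therefore extends, and $Q(s_*)=0$ by maximality. By \eqref{mono}, $Q$ changes sign at $s_*$. So we are in type (a), and this type is open.

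Suppose that $s_*=0$ and $x$ is bounded. Again $(x,z)$ converges to a point where $D>0$. There $Q=0$, since otherwise $x'$ would not be integrable. As $Q_x=2D$, Lemma \ref{BB} shows that the solution is analytic at $s=0$. This is type (c).

It remains to show that type (b) is open. In this case, for small $s$ we have $Bx-E\ge x/2$ and $0<D<bzx$, so that $zy\ge1/(2b)$. Thus $X:=\sqrt s\,x$ is positive and increasing near $0$, and $y/\sqrt s$ is integrable by \eqref{three}.

We claim that $z(0+)>0$. Otherwise the third identity in \eqref{three} gives $z^2\ge s/(2b)$ for small $s$, while the second gives
\[
z(s)\le C\sqrt s\int_0^s\frac{y(t)}{\sqrt t}\,dt=o(\sqrt s).
\]
This is a contradiction, and the claim follows. Consequently $y$ is bounded and $X=X(0+)+O(\sqrt s)$. Since $x$ is unbounded, $X(0+)>0$.

In the variable $\tau=\sqrt s$ the system reads
\begin{equation}\label{S3}
\frac{dX}{d\tau}=y,\qquad \frac{dz}{d\tau}=\frac{\tau(y+z)}{1-\tau^2},\qquad y=\frac{BX-E\tau}{bzX-B\tau}.
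\end{equation}
It is regular at $\tau=0$ when $zX>0$. The quantities $X$, $\tau D=bzX-B\tau$ and $\tau^2Q=bzX^2-2BX\tau+E\tau^2$ are positive on the closed interval $[0,1]$. They remain positive for nearby $\zeta$, so type (b) is open.
\end{proof}

\begin{lemm}\label{both}
There are $0<\zeta_-<\zeta_+$ such that, for all large $K$, the value $\zeta_-$ is of type (a) and $\zeta_+$ is of type (b).
\end{lemm}

\begin{proof}
Put $x=K\hat x$ and let $K\to\infty$. Where $z\hat x\neq0$, the system converges to
\[
2s\,\hat x'=-\hat x,\qquad 2(1-s)z'=\frac{B\hat x-1}{bz\hat x}+z,
\]
and $\hat x(1)\to A:=\big(1+\binom{b+1}2\zeta^2\big)^{-1}$. The limit system satisfies the hypothesis of Lemma \ref{BB} at $s=1$, and its solution is explicit:
\[
\hat x=\frac A{\sqrt s},\qquad (1-s)^{\frac{b+1}2}z^2=I_A(s):=\frac1b\int_s^1\Big(\frac{\sqrt t}A-1\Big)(1-t)^{\frac{b-1}2}\,dt .
\]
The function $I_A$ increases on $(0,A^2)$ and decreases to $0$ on $(A^2,1)$. Moreover $I_A(0)>0$ for $A$ near $0$, and $I_A(0)<0$ for $A$ near $1$. Choose $\zeta_+$ large and $\zeta_-$ small so that these two cases occur.

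For $\zeta_+$, the limit solution has $z>0$ on $[0,1]$. By Lemma \ref{BB} and \eqref{S3}, $(X/K,z)$ converges uniformly on $[0,1]$ to $(A,z)$. Hence $\tau D/K\to bzA$ and $\tau^2Q/K^2\to bzA^2$, and $\zeta_+$ is of type (b) for large $K$.

For $\zeta_-$, the limit function $z$ is positive on $(s_1,1]$ and vanishes at some $s_1\in(0,A^2)$. Suppose that $s_*=0$ for a sequence $K\to\infty$. Fix $s_2\in(s_1,A^2)$, so that $x(s_2)/K\to A/\sqrt{s_2}>1$. On $(0,s_2]$ we have $x\ge x(s_2)$ and $E\le K+C$, and hence
\[
zy\ge\frac{Bx-E}{bx}\ge\frac1b\Big(1-\frac{K+C}{x(s_2)}\Big).
\]
Integrate the third identity in \eqref{three} over $(0,s_2)$ and let $K\to\infty$. We find that the limit solution satisfies
\[
(1-s_2)z(s_2)^2\ge\frac{s_2}b\Big(1-\frac{\sqrt{s_2}}A\Big).
\]
As $s_2\downarrow s_1$, the left hand side tends to $0$ and the right hand side has a positive limit. This contradiction shows that $\zeta_-$ is of type (a) for large $K$.
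\end{proof}

\noindent\textit{Proof of Proposition \ref{key}:}
Take $J=[\zeta_-,\zeta_+]$ and fix $K$ large. Let $\zeta_*$ be the supremum of the values of type (a). Types (a) and (b) are open and disjoint, so $\zeta_*$ is an interior point of $J$ and is of type (c). This gives the required solution of the model equation.

We turn to its stability. Let $(x_0,z_0)$ be the value of this solution at $s=0$. The solutions given by Lemma \ref{BB} near $(x_0,z_0)$ sweep out an analytic graph $x=g(s,z)$, defined for small $s\ge0$ and $z$ near $z_0$. On this graph $D$, $R$ and $Q_z$ are positive. By \eqref{mono}, $Q>0$ on it for $s>0$.

For $\zeta\in J$ we have $y<x$ on $(s_*,1]$. By \eqref{S} and Lemma \ref{types}, it follows that $0<z'\le C/\sqrt s$ for $s_*<s\le1/2$, with $C$ independent of $\zeta$. We can therefore fix $s_0>0$ so small that, for all $\zeta$ near $\zeta_*$, we have $s_*<s_0$ and $z(s)$ stays in a prescribed small neighbourhood of $z_0$ for $s\in(s_*,s_0]$. Define
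\[
\mathcal M(\zeta)=x(s_0)-g(s_0,z(s_0)),
\]
which is analytic near $\zeta_*$. The graph consists of solutions, so $x-g(s,z)$ has the sign of $\mathcal M(\zeta)$ on the whole of $(s_*,s_0]$. We claim that
\begin{equation}\label{claim}
\zeta\text{ is of type (a)}\iff\mathcal M(\zeta)<0 .
\end{equation}

Suppose that $\mathcal M(\zeta)\ge0$. Then $x\ge g$. Since $Q_x=2D$ and $D$ increases with $x$, we get $Q(x,z)\ge Q(g,z)$. Hence $Q$ cannot tend to zero at a positive $s_*$, and $\zeta$ is not of type (a).

Suppose that $\mathcal M(\zeta)<0$ and $\zeta$ is not of type (a). Then $x<g$ is bounded, so $\zeta$ is of type (c). For given $z>0$ there is at most one $x$ with $Q=0$ and $D>0$, so $x(0)=g(0,z(0))$. By the uniqueness in Lemma \ref{BB} the solution lies on the graph, which contradicts $\mathcal M(\zeta)<0$. This proves \eqref{claim}.

By the choice of $\zeta_*$, the function $\mathcal M$ is negative at points arbitrarily close to $\zeta_*$ on the left, and it is nonnegative on the right. Being analytic, it takes both signs in every neighbourhood of $\zeta_*$.

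Now replace $Y_K$ by $Y$. Lemma \ref{BB} still provides the graph near $s=0$, and the solutions which are analytic at $s=1$ with $x(1)=x_1(\zeta)$. These define a continuous function which is uniformly close to $\mathcal M$ near $\zeta_*$. It therefore has a zero, as close to $\zeta_*$ as we wish. The corresponding solution is analytic on $[0,1]$ and close to the model solution, so $x+z>0$. The bounds on its derivatives follow from Cauchy's estimates near the endpoints and from the equation elsewhere.
\qed

\medskip
It remains to recognize the geometric equation as a perturbation of the model.

\medskip
\noindent\textit{Proof of Theorem \ref{thmB}:}
Fix $K$ and $\mathcal N$ as in Proposition \ref{key}; they depend only on $n$. Put $\lambda_0=\lambda(r_0)$, $\kappa_0=\lambda'(r_0)/\lambda_0$ and $\varphi=\int_{r_0}^r\lambda^{-1}$. For small $\epsilon>0$, consider the graph $\Sigma=\{\varphi=\epsilon f(s)\}$ over $\Sp^n$. Set $W=\sqrt{1+\epsilon^2s(1-s)(x+z)^2}$. The principal curvatures of $\Sigma$ are
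\begin{equation}\label{curv}
\begin{gathered}
\kappa_1=\frac{\lambda'-\epsilon W^{-2}(y-f)}{\lambda W},\qquad
\kappa_2=\frac{\lambda'-\epsilon(x-f)}{\lambda W},\\
\kappa_3=\dots=\kappa_n=\frac{\lambda'+\epsilon(z+f)}{\lambda W},
\end{gathered}
\end{equation}
where $\lambda$ and $\lambda'$ are evaluated at $\varphi=\epsilon f$. Substituting $f=sx-(1-s)z$, we regard these as functions of the independent variables $(s,x,z)\in\mathcal N$ and $y$. Only $\kappa_1$ involves $y$, and it is affine in $y$. Since $\frac d{d\varphi}(\lambda'/\lambda)=-\mu/\lambda_0$ at $r_0$, we have
\begin{equation}\label{w}
w:=\frac{\lambda_0}\epsilon(\kappa_0\one-\kappa)=(y,x,-z,\dots,-z)+(\mu-1)f\,\one+O(\epsilon).
\end{equation}

The Wronskian of $t^{k_0},\dots,t^{k_3}$ does not vanish at $\kappa_0>0$. So there is a unique linear combination $p_\epsilon$ of these four monomials with
\[
\frac{p_\epsilon^{(j)}(\kappa_0)}{j!}\Big(-\frac\epsilon{\lambda_0}\Big)^j=\epsilon^3c_j\quad(0\le j\le3),\qquad (c_0,c_1,c_2,c_3)=\Big(-K,\,n,\,0,\,\tbinom n3\Big).
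\]
Its coefficients stay bounded as $\epsilon\to0$. By \eqref{polar}, its polar form satisfies
\begin{equation}\label{Peps}
\epsilon^{-3}P_\epsilon(\kappa)=\sigma_3(w)+\sigma_1(w)-K+O(\epsilon).
\end{equation}

By \eqref{w} and \eqref{Peps}, the equation $\epsilon^{-3}P_\epsilon(\kappa)=0$ is affine in $y$. As $\epsilon\to0$, its coefficients converge uniformly on $\mathcal N$ to those of \eqref{model}, up to an error of at most $C(n)|\mu-1|$. Since $D\neq0$ on $\overline{\mathcal N}$, we can choose $\eta=\eta(n)$ with the following effect. Under \eqref{mu}, and for all small $\epsilon$, the equation is equivalent to $y=Y(s,x,z)$ with a function $Y$ to which Proposition \ref{key} applies.

We obtain an analytic function $f$ on $[0,1]$, and hence a closed analytic star-shaped hypersurface with $P_\epsilon(\kappa)=0$. The derivatives of $f$ are bounded independently of $\epsilon$. So these hypersurfaces converge smoothly to the slice, and they are strictly convex for small $\epsilon$. By \eqref{curv},
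\[
\kappa_3-\kappa_2=\frac{\epsilon(x+z)}{\lambda W}>0,
\]
so they have no umbilical point.

Finally, for fixed $\epsilon$, a small change of all the coefficients of $p_\epsilon$ changes $Y$ by a small amount on $\mathcal N$. Proposition \ref{key} then gives the last assertion.
\qed

\medskip
\noindent\textit{Proof of Corollary \ref{corB}:}
For (i), take $(k_0,\dots,k_3)=(0,1,2,3)$. As $\epsilon\to0$, the polynomial $p_\epsilon$ tends to a nonzero multiple of $(t-\kappa_0)^3$, so its leading coefficient does not vanish.

For (ii), take $(k_0,\dots,k_3)=(0,2,4,6)$. Now $p_\epsilon$ tends to a nonzero multiple of $(t^2-\kappa_0^2)^3$. In a space form of curvature $c$, the Gauss equation gives
\[
L_k=\binom n{2k}(2k)!\sum_{i=0}^k\binom ki c^iH_{2k-2i};
\]
see \cite[Section 4]{WX}. So the relation can be rewritten in terms of $1,L_1,L_2,L_3$.

In $\Hy^{n+1}$ we have $\kappa_0>1$, and hence $\kappa_i>1$ for small $\epsilon$.
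\qed

\section{Rigidity for linear combinations and Descartes' rule}

By \eqref{polar}, it suffices to study ellipticity for $\tau=0$. We say \emph{exact} for $0$-exact, and write $V(p)$ for the number of sign changes in the coefficients of $p$. The positive zeros of an exact polynomial are simple. The main step is that exactness passes to Laguerre's polar derivative.

\begin{lemm}\label{Lag}
Let $n\ge2$, and let $p\not\equiv0$ be exact and of degree at most $n$. Then for every $\zeta>0$ the polynomial $p_\zeta=p+\frac{\zeta-t}np'$ is nonzero and exact.
\end{lemm}

\begin{proof}
If $p_\zeta\equiv0$, then $p$ is a multiple of $(t-\zeta)^n$, which is not exact. So $p_\zeta\not\equiv0$.

Write $P=\sum_kc_k\sigma_k$. By \eqref{polar}, the polar form of $p_\zeta$ in $n-1$ variables is $P(\zeta,\cdot)=\sum_k(c_k+\zeta c_{k+1})\sigma_k$. A nonzero coefficient $c_k+\zeta c_{k+1}$ has the sign of $c_k$ or of $c_{k+1}$. Thus every alternating subsequence of the new coefficients yields one of the old coefficients with the same signs. Put $\nu=V(p)$. It follows that $V(p_\zeta)\le\nu$, and that in case of equality $p$ and $p_\zeta$ have the same sign for small $t>0$.

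Let $N$ be the number of points of $(0,\infty)$ at which $p_\zeta$ changes sign. Then $N\le V(p_\zeta)$, and the two numbers have the same parity. It suffices to show that
\begin{equation}\label{count}
N\ge V(p_\zeta)-1 .
\end{equation}
This is trivial if $\nu=0$. Otherwise let $t_1<\dots<t_\nu$ be the positive zeros of $p$. We have $p_\zeta(t_i)=\frac{\zeta-t_i}np'(t_i)$. So $p_\zeta$ changes sign inside every interval $[t_i,t_{i+1}]$ which does not contain $\zeta$. If $\zeta=t_j$, it also changes sign at $t_j$, because $p_\zeta'(t_j)=\frac{n-1}np'(t_j)\neq0$.

If $\zeta\le t_1$, this gives $N\ge\nu-1$, and \eqref{count} follows. If $\zeta>t_1$, it gives at least $\nu-2$ sign changes in $(t_1,\infty)$, which is enough unless $V(p_\zeta)=\nu$. In that case, $p_\zeta$ has the sign of $p$ for small $t>0$, which is the sign of $-p'(t_1)$. At $t_1$ it has the sign of $p'(t_1)$. So there is a further sign change in $(0,t_1)$, and \eqref{count} holds again.
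\end{proof}

\noindent\textit{Proof of Theorem \ref{thmC}:}
First let $\tau=0$. Suppose that $p$ is exact, and let $\kappa\in(0,\infty)^n$ be a zero of $P$. Applying Lemma \ref{Lag} $n-2$ times, we see that
\[
P(t,t,\kappa_3,\dots,\kappa_n)=\alpha_0+2\alpha_1t+\alpha_2t^2
\]
is nonzero and exact. Since $0=P(\kappa)=\alpha_0+\alpha_1(\kappa_1+\kappa_2)+\alpha_2\kappa_1\kappa_2$, its coefficients change sign. It therefore has a simple positive zero, so $\alpha_1^2>\alpha_0\alpha_2$. Thus
\[
\p_1P\,\p_2P=(\alpha_1+\alpha_2\kappa_2)(\alpha_1+\alpha_2\kappa_1)=\alpha_1^2-\alpha_0\alpha_2>0 .
\]
By symmetry, all the $\p_iP$ are nonzero and of the same sign.

Conversely, assume this ellipticity condition. For $\kappa\in(0,\infty)^n$, the positive zeros of
\[
t\mapsto P(t\kappa)=\sum_ka_kH_k(\kappa)t^k
\]
are then simple. As $\kappa$ varies they cannot escape to $0$ or $\infty$, because all $H_k(\kappa)$ are positive. So their number $\nu$ does not depend on $\kappa$. They are smooth symmetric functions $t_1(\kappa)<\dots<t_\nu(\kappa)$, and implicit differentiation gives $\p_it_j<0$.

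Take $\kappa_i=\epsilon^i$ with $\epsilon$ small. At $t=\epsilon^{-j-1/2}$, the term $H_k(\kappa)t^k$ has order $\epsilon^{k(k-2j)/2}$, which is largest exactly for $k=j$. So $P(t\kappa)$ has the sign of $a_j$ there whenever $a_j\ne0$. Hence $\nu\ge V(p)$. Taking $\kappa=\one$ shows that $p$ is exact.

Now let $\tau$ be arbitrary and $p$ be $\tau$-exact, and form the functions $t_j$ for the polynomial $p(\tau+t)$. The zero set of $P$ in $(\tau,\infty)^n$ is the disjoint union of the relatively closed sets $\{t_j(\kappa-\tau\one)=1\}$. The principal curvatures of a connected solution lie in a single one of these sets. Proposition \ref{AK}, applied to $F(\kappa)=1/t_j(\kappa-\tau\one)$, shows that the hypersurface is a geodesic sphere.

Finally, Descartes' rule is an equality for polynomials with only real zeros. So if all zeros of $p$ are real and simple, then $p$ is $\tau$-exact for every $\tau$, and we may take $\tau$ below all the principal curvatures.
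\qed

\medskip
We close with two cases which remain undecided here.

\begin{RK}
Theorems \ref{thmB} and \ref{thmC} do not give the complete classification asked for in \cite{EGM}. For strictly convex hypersurfaces in space forms, a relation with two terms is always rigid, and a relation with four terms need not be. We do not know whether a relation with three terms can fail to be rigid. In $\R^4$ this question contains the smooth, positively curved case of Nakajima's problem on bodies of constant width and constant brightness \cite{HH}.

In the Schwarzschild manifold, our examples require $\gamma(\Phi)>0$. We do not know whether Brendle's theorem holds for all \emph{concave} elliptic curvature functions. The second part of Theorem \ref{thmA} is consistent with this.
\end{RK}

\end{document}
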